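\documentclass{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mon}{\mathcal{M}}
\newcommand{\Rec}{\mathcal{R}}

\begin{document}

\title{Cyclic resultants and a conjecture of Sturmfels and Zworski}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We prove that a generic monic polynomial of degree $d$ is determined by its
  first $d+1$ cyclic resultants, and that the first $d/2+1$ suffice for a
  generic monic reciprocal polynomial of even degree $d$. This settles a
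  conjecture of Sturmfels and Zworski and replaces the exponential bounds of
  Hillar and Levine by optimal ones. More generally, we find all sets of
  indices whose cyclic resultants determine a generic polynomial of either
  kind. We also show that the genericity assumption cannot be removed.
\end{abstract}

\section{Introduction}

The \emph{cyclic resultants} of a complex polynomial
$f = a(x-c_1)\cdots(x-c_d)$ are the numbers
\begin{equation}
  r_m(f) = \operatorname{Res}(f, x^m-1) = a^m \prod_{i=1}^d (c_i^m-1),
  \qquad m \geq 1. \label{eq:rm}
\end{equation}
For $f = x-2$ these are the Mersenne numbers, and Lehmer \cite{lehmer} used
other integer polynomials in the same way to produce large primes. If $f$ is
the characteristic polynomial of an endomorphism of a torus, then $|r_m(f)|$,
when nonzero, counts the fixed points of the $m$th iterate. If $f$ is the
Alexander polynomial of a knot, it is the order of the first homology group of
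the $m$-fold branched cyclic cover \cite{fox}. Further occurrences are listed
in \cite{hillar}.

Our subject is the problem of recovering $f$ from these numbers. Call $f$
\emph{reciprocal} if $x^d f(1/x) = f(x)$. Fried \cite{fried} proved that a
real monic reciprocal polynomial, with no root of unity among its roots, is
determined by the sequence $|r_m(f)|$. Hillar \cite{hillar} described all
pairs of polynomials with the same sequence of nonzero cyclic resultants and
deduced that this sequence determines a generic monic polynomial.

Neither result says how many terms are needed. Hillar and Levine \cite{hl}
showed that the first $2^{d+1}$ suffice for a generic monic polynomial of
degree $d$, and the first $2 \cdot 3^{d/2}$ for a generic monic reciprocal
one. For numerators of zeta functions of curves over finite fields, Kedlaya
\cite{kedlaya} obtained a linear bound, using that the coefficients are
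integers and that the roots have known absolute value. A conjecture going back
to Sturmfels and Zworski, recorded in \cite{hillar} and \cite{hl}, predicts
that the two exponential bounds can be replaced by $d+1$ and $d/2+1$. We
confirm this in Section~\ref{sec:first} (as Theorem~\ref{thm:sz}).

\begin{theorem}
  \label{thm:sz:intro}
  A generic monic polynomial of degree $d$ is determined by
  $r_1, \ldots, r_{d+1}$. A generic monic reciprocal polynomial of even degree
  $d$ is determined by $r_1, \ldots, r_{d/2+1}$. In both cases, the
  coefficients are rational functions over $\Q$ of the squares of these
  resultants.
\end{theorem}

In particular, the absolute values of the resultants are enough when $f$ is
real. We derive Theorem~\ref{thm:sz:intro} from the following statement about
arbitrary rational functions, which is proved in Section~\ref{sec:products}.

\begin{theorem}
  \label{thm:products:intro}
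  Let $N > n \geq 1$ and let $\gamma_1, \ldots, \gamma_N \in \C(y)$ be
  nonzero. Assume that the logarithmic derivatives $\gamma_j'/\gamma_j$ are
  linearly independent over $\C$ and that their ratios generate $\C(y)$. Then
  the $N$ products $\gamma_j(y_1)\cdots\gamma_j(y_n)$ generate the field of
  symmetric rational functions in $y_1, \ldots, y_n$.
\end{theorem}

The proof combines two classical ideas. The first is to compare two
parametrizations of a variety of translation type through its tangent
hyperplanes. This goes back to Lie and Wirtinger (see \cite{little}) and is
familiar from the Gauss map of the theta divisor of a Jacobian. The second is
the uniform position theorem of Harris \cite{harris}.

The method is not tied to consecutive indices. In Section~\ref{sec:class} it
leads to the following classification, which also shows that the bounds in
Theorem~\ref{thm:sz:intro} are optimal outside the smallest degrees. The
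analogous problem for power sums was studied by Dvornicich and Zannier
\cite{dz}.

\begin{theorem}
  \label{thm:class:intro}
  Let $n \geq 3$ and let $M$ be a finite set of positive integers. The
  resultants $r_m$ with $m \in M$ determine a generic monic polynomial of
  degree $n$ if and only if $|M| \geq n+1$ and $\gcd(M) = 1$. The same
  criterion holds for monic reciprocal polynomials of degree $2n$.
\end{theorem}

If the leading coefficient is unknown, then even the full sequence leaves
$2^{d-1}$ candidates for a generic $f$ \cite{hillar}. We show in
Section~\ref{sec:nonmonic} that the first $d+2$ terms already rule out all
other polynomials of degree $d$.

In view of Fried's theorem, one may hope that the reciprocal case of
Theorem~\ref{thm:sz:intro} holds for every polynomial whose cyclic resultants
are nonzero. This stronger form of the conjecture is false in each even degree
$d \geq 6$, as we prove in Section~\ref{sec:special}.

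\begin{theorem}
  \label{thm:special:intro}
  For every even $d \geq 6$, there are two distinct real monic reciprocal
  polynomials of degree $d$, neither vanishing at a root of unity, which have
  the same first $d-2$ cyclic resultants.
\end{theorem}

We leave open whether this lower bound has the right order of magnitude.

\begin{question}
  Is there a constant $C$ such that every monic reciprocal polynomial of
  degree $d$, not vanishing at a root of unity, is determined by its first
  $Cd$ cyclic resultants?
\end{question}

\section{Preliminaries and generic polynomials}\label{sec:prelim}

Let $\Mon_n$ be the space of monic polynomials of degree $n$, and $\Rec_n$ the
space of monic reciprocal polynomials of degree $2n$. Each $f \in \Rec_n$ is
uniquely of the form $x^n g(x+1/x)$ with $g \in \Mon_n$, so both are affine
spaces of dimension $n$. We write $y_1, \ldots, y_n$ for the roots of $f$ if
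$f \in \Mon_n$, and for the roots of $g$ if $f \in \Rec_n$. In either case,
the coefficients of $f$ generate the field of symmetric rational functions in
the $y_i$.

Let $D_m$ be the polynomial with $D_m(c+1/c) = c^m + c^{-m}$. Then
\eqref{eq:rm} becomes
\begin{equation}
  r_m(f) = \prod_{i=1}^n \gamma_m(y_i), \qquad
  \gamma_m(y) =
  \begin{cases}
    y^m-1 & \text{for } \Mon_n,\\
    2-D_m(y) & \text{for } \Rec_n.
  \end{cases}
  \label{eq:gamma}
\end{equation}
In the first case, $\gamma_m$ vanishes at a primitive $k$th root of unity
exactly when $k \mid m$, and the zero is simple. In the second case, we have
$\gamma_m(c+1/c) = -(c^m-1)^2/c^m$. Hence $\gamma_m$ vanishes at
$2\cos(2\pi/k)$ exactly when $k \mid m$, and the zero has order
\begin{equation}
  e_k = 1 \quad \text{if } k \leq 2, \qquad e_k = 2 \quad \text{if } k \geq 3.
  \label{eq:ek}
\end{equation}
In both cases, $\gamma_m$ has a zero which it shares with none of
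$\gamma_1, \ldots, \gamma_{m-1}$. The logarithmic derivatives
$\gamma_m'/\gamma_m$ are therefore linearly independent over $\C$.

\begin{definition}
  \label{def:generic}
  Let $\mathcal{F}$ be one of $\Mon_n$, $\Rec_n$. The resultants $r_m$, with
  $m \in M$, \emph{determine a generic element} of $\mathcal{F}$ if there is a
  nonempty Zariski open set $U \subseteq \mathcal{F}$ with the following
  property: whenever $f \in U$ and $\tilde f \in \mathcal{F}$ satisfy
  $r_m(f) = r_m(\tilde f)$ for all $m \in M$, we have $f = \tilde f$.
\end{definition}

The competitor $\tilde f$ is not required to be generic. We verify this
property by means of the next observation.

\begin{lemma}
  \label{lem:field}
  Suppose that $s_1, \ldots, s_N \in \Q[a_1, \ldots, a_n]$ generate the field
  $\C(a_1, \ldots, a_n)$ over $\C$. Then there are polynomials
  $P_1, \ldots, P_n, Q$ over $\Q$ such that $Q(s_1, \ldots, s_N) \neq 0$ and
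  \begin{equation}
    a_i \, Q(s_1, \ldots, s_N) = P_i(s_1, \ldots, s_N), \qquad
    i = 1, \ldots, n. \label{eq:inverse}
  \end{equation}
  Consequently, a point at which $Q(s_1, \ldots, s_N)$ does not vanish shares
  its values of $s_1, \ldots, s_N$ with no other point.
\end{lemma}

\begin{proof}
  By assumption, such polynomials exist over $\C$. Expanding their
  coefficients in a basis of $\C$ over $\Q$ splits \eqref{eq:inverse} into
  systems of identities over $\Q$, and in at least one of these the factor
  $Q(s_1, \ldots, s_N)$ is nonzero. The last claim follows because
  \eqref{eq:inverse} holds at every point.
\end{proof}

Since \eqref{eq:inverse} is defined over $\Q$, the conclusion is valid over
every field of characteristic zero.

We shall also use the uniform position theorem; see \cite{harris} or
\cite[Chapter~III, \S1]{acgh}. It states that, for an irreducible and possibly
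singular complex curve of degree $\delta$ in $\mathbb{P}^{N-1}$, $N \geq 3$,
which lies in no hyperplane, the monodromy group of a general hyperplane
section is the symmetric group $S_\delta$. For a rational curve with a
birational parametrization, this reads as follows.

\begin{theorem}[Uniform position]
  \label{thm:upt}
  Let $N \geq 2$ and let $A_1, \ldots, A_N \in \C[y]$ be linearly independent
  polynomials without a common zero, whose ratios generate $\C(y)$. Let
  $\delta$ be the largest of their degrees. If $u_1, \ldots, u_N$ are
  algebraically independent over $\C$, then
  \begin{equation*}
    u_1 A_1(y) + \cdots + u_N A_N(y)
  \end{equation*}
  has $\delta$ distinct roots, and its Galois group over
  $\C(u_1, \ldots, u_N)$ is $S_\delta$.
\end{theorem}

For $N = 2$, the hypothesis forces $\delta = 1$ and there is nothing to prove.

\section{Products and their logarithmic derivatives}\label{sec:products}

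We now prove Theorem~\ref{thm:products:intro}. The idea is that two sets of
$n$ points giving the same products must lie among the roots of a single
polynomial as in Theorem~\ref{thm:upt}. Those roots can then be permuted at
will.

\begin{theorem}
  \label{thm:products}
  Let $N > n \geq 1$, let $\gamma_1, \ldots, \gamma_N \in \C(y)$ be nonzero,
  and put $\psi_j = \gamma_j'/\gamma_j$. Assume that
  \begin{enumerate}
    \item[\textup{(a)}] $\psi_1, \ldots, \psi_N$ are linearly independent over
    $\C$, and
    \item[\textup{(b)}] the ratios $\psi_j/\psi_1$ generate $\C(y)$.
  \end{enumerate}
  Then the products $\Gamma_j = \gamma_j(y_1)\cdots\gamma_j(y_n)$ generate the
  field of symmetric rational functions in $y_1, \ldots, y_n$.
\end{theorem}

\begin{proof}
  Put $L = \C(y_1, \ldots, y_n)$ and $E = \C(\Gamma_1, \ldots, \Gamma_N)$. By
  (a), the determinant
  \begin{equation*}
    \det\left(\frac{1}{\Gamma_j}\frac{\partial \Gamma_j}{\partial y_i}
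    \right)_{i,j=1,\ldots,n} = \det\big(\psi_j(y_i)\big)_{i,j=1,\ldots,n}
  \end{equation*}
  is nonzero, as one sees by expanding along a row and using induction on $n$.
  Hence $L$ is a finite extension of $E$. Let $\sigma$ be an embedding of $L$
  into its algebraic closure $\overline{L}$ which fixes $E$, and write
  $z_i = \sigma(y_i)$. It suffices to show that
  $\{z_1, \ldots, z_n\} = \{y_1, \ldots, y_n\}$. Indeed, every symmetric
  function is then fixed by all such $\sigma$, and so belongs to $E$.

  The $z_i$ form a transcendence basis of $\overline{L}$ over $\C$, and
  \begin{equation}
    \prod_{i=1}^n \gamma_j(y_i) = \prod_{i=1}^n \gamma_j(z_i), \qquad
    j = 1, \ldots, N. \label{eq:equal}
  \end{equation}
  Let $\partial_k$ be the $\C$-derivation of $\overline{L}$ with
  $\partial_k z_k = 1$ and $\partial_k z_i = 0$ for $i \neq k$. Taking
  logarithmic derivatives in \eqref{eq:equal} gives
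  \begin{equation}
    \psi_j(z_k) = \sum_{i=1}^n (\partial_k y_i)\, \psi_j(y_i), \qquad
    j = 1, \ldots, N. \label{eq:span}
  \end{equation}
  Write $\psi_j = h A_j$, where $h \in \C(y)$ and the $A_j$ are polynomials
  without a common zero. By (a) and (b), they satisfy the hypotheses of
  Theorem~\ref{thm:upt}.

  Adjoin further independent variables $y_{n+1}, \ldots, y_{N-1}$ (none if
  $N = n+1$), and choose a nonzero solution $(u_1, \ldots, u_N)$ of the $N-1$
  linear equations
  \begin{equation*}
    F(y_1) = \cdots = F(y_{N-1}) = 0, \qquad \text{where }
    F(y) = \sum_{j=1}^N u_j A_j(y).
  \end{equation*}
  The polynomial $F$ is nonzero, so $y_1, \ldots, y_{N-1}$ are algebraic over
  the field generated by the ratios of the $u_j$. That field thus has
  transcendence degree $N-1$. After multiplying all $u_j$ by one more
  independent variable, we may assume that $u_1, \ldots, u_N$ are
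  algebraically independent. By Theorem~\ref{thm:upt}, every permutation of
  the roots of $F$ is induced by an automorphism of its splitting field over
  $\C(u_1, \ldots, u_N)$. Since the $y_i$ and $z_k$ are transcendental over
  $\C$, the function $h$ is finite and nonzero at each of them. It therefore
  follows from \eqref{eq:span} that $z_1, \ldots, z_n$ are roots of $F$, along
  with $y_1, \ldots, y_n$.

  Suppose that the two sets differ. Each has $n$ elements, so after
  renumbering we have $y_1 \notin \{z_1, \ldots, z_n\}$ and
  $z_1 \notin \{y_1, \ldots, y_n\}$. Apply to \eqref{eq:equal} the
  automorphism which exchanges $y_1$ and $z_1$ and fixes all other roots of
  $F$. It multiplies the left-hand side by $\gamma_j(z_1)/\gamma_j(y_1)$, and
  the right-hand side by the inverse of this quantity. Hence
  \begin{equation*}
    \gamma_j(z_1)^2 = \gamma_j(y_1)^2, \qquad j = 1, \ldots, N.
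  \end{equation*}
  Taking logarithmic derivatives once more, we obtain
  $\psi_j(z_1) = (\partial_1 y_1)\,\psi_j(y_1)$ for all $j$. So the ratios
  $\psi_j/\psi_1$ take the same values at $y_1$ and $z_1$. By (b), this
  implies $y_1 = z_1$, a contradiction.
\end{proof}

\begin{remark}
  \label{rk:powers}
  Conditions (a) and (b) are unaffected if each $\gamma_j$ is replaced by a
  nonzero power. In particular, the squares $\Gamma_j^2$ generate the same
  field.
\end{remark}

\section{The first cyclic resultants}\label{sec:first}

When the indices $1$ and $2$ are both present, condition (b) is immediate.
This gives Theorem~\ref{thm:sz:intro}.

\begin{theorem}
  \label{thm:sz}
  Let $n \geq 1$ and let $\mathcal{F}$ be one of $\Mon_n$, $\Rec_n$. The
  coefficients of $f \in \mathcal{F}$ are rational functions over $\Q$ of
  $r_1^2, \ldots, r_{n+1}^2$, and $r_1, \ldots, r_{n+1}$ determine a generic
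  element of $\mathcal{F}$.
\end{theorem}

\begin{proof}
  Consider the functions $\gamma_1, \ldots, \gamma_{n+1}$ from
  \eqref{eq:gamma}. We saw in Section~\ref{sec:prelim} that they satisfy
  condition (a) of Theorem~\ref{thm:products}. Put $b = 1$ for $\Mon_n$ and
  $b = 2$ for $\Rec_n$. Up to sign, $\gamma_1 = y-b$ and
  $\gamma_2 = (y-b)(y+b)$, so that
  \begin{equation*}
    \frac{\psi_2}{\psi_1} = \frac{2y}{y+b}.
  \end{equation*}
  This function alone generates $\C(y)$, which proves (b). By
  Theorem~\ref{thm:products} and Remark~\ref{rk:powers}, the squares
  $r_1^2, \ldots, r_{n+1}^2$ generate the function field of $\mathcal{F}$.
  Both claims now follow from Lemma~\ref{lem:field}.
\end{proof}

\begin{example}
  Let $f = x^3 + ax^2 + bx + c$. From $f(1) = -r_1$ and $f(-1) = -r_2/r_1$ we
  read off $b$ and $s = a+c$. The remaining unknown $w = c-a$ satisfies
  \begin{equation*}
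    \frac{4r_3}{r_1} = (1+s-2b)^2 + 3(1+w)^2, \qquad
    \frac{r_4}{r_2} = (b-1)^2 + w^2.
  \end{equation*}
  The first three resultants leave two possibilities for $w$. The fourth
  allows us to eliminate $w^2$, and we find
  \begin{equation*}
    6w = \frac{4r_3}{r_1} - \frac{3r_4}{r_2} - (1+s-2b)^2 + 3(b-1)^2 - 3.
  \end{equation*}
\end{example}

\begin{example}
  Fix a prime power $q$. The characteristic polynomial of Frobenius of an
  abelian variety of dimension $g$ over $\mathbb{F}_q$ has the form
  $f = \prod_{i=1}^g (x^2 - y_i x + q)$, and $r_m(f)$ is its number of points
  over $\mathbb{F}_{q^m}$. For any complex polynomial of this form, we have
  $r_m(f) = \prod_i \gamma_m(y_i)$ with
  \begin{equation*}
    \gamma_m(y) = \prod_{\zeta^m=1} (\zeta^2 - y\zeta + q).
  \end{equation*}
  The zeros $\zeta + q/\zeta$ are distinct for distinct roots of unity
  $\zeta$. Hence the proof of Theorem~\ref{thm:sz} applies with $b = 1+q$, and
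  a generic polynomial of this form is determined by $r_1, \ldots, r_{g+1}$.
\end{example}

\section{A classification of index sets}\label{sec:class}

For general indices, condition (b) takes more work.

\begin{lemma}
  \label{lem:ratios}
  Let $M$ be a finite set of positive integers with $|M| \geq 3$ and
  $\gcd(M) = 1$. In both cases of \eqref{eq:gamma}, the ratios of the
  functions $\psi_m = \gamma_m'/\gamma_m$, with $m \in M$, generate $\C(y)$.
\end{lemma}

\begin{proof}
  Put $\kappa = 0$ and $y = 1/u$ for $\Mon_n$, and put $\kappa = 1$ and
  $y = u + 1/u$ for $\Rec_n$. Up to a factor that does not depend on $m$, the
  function $\psi_m$ equals $m\,T(u^m)$, where
  \begin{equation*}
    T(z) = \frac{1+\kappa z}{1-z} = 1 + (1+\kappa)z + \cdots.
  \end{equation*}
  Let $E \subseteq \C(y)$ be the field generated by the ratios. They are not
  constant, so $u$ is algebraic over $E$. Let $v$ be a conjugate of $u$ over
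  $E$, regarded as a nonconstant Puiseux series in $u$. We must show that
  $v = u$, or that $\kappa = 1$ and $v = 1/u$. For $m < k$ in $M$, we have
  \begin{equation}
    \frac{T(v^m)}{T(v^k)} = \frac{T(u^m)}{T(u^k)}
    = 1 + (1+\kappa)u^m + \text{terms of higher order}. \label{eq:puiseux}
  \end{equation}
  We distinguish cases according to the value $v_0$ of $v$ at $u = 0$.

  First, suppose that $v_0 \neq 0, \infty$. Write $v = v_0(1+\varepsilon)$,
  where $\varepsilon \neq 0$ has positive order. Since $T$ is injective on
  $\mathbb{P}^1$, it follows from \eqref{eq:puiseux} that $z_0 = v_0^m$ is the
  same for all $m \in M$. Note that $v^m - z_0$ has the same leading term as
  $m z_0 \varepsilon$. If $z_0$ is the zero or the pole of $T$, then the
  left-hand side of \eqref{eq:puiseux} has constant term $(m/k)^{\pm 1}$,
  which is not $1$. Otherwise, it equals
  \begin{equation*}
    1 + (m-k)\frac{z_0 T'(z_0)}{T(z_0)}\,\varepsilon + O(\varepsilon^2),
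  \end{equation*}
  so that $\varepsilon$ has order $m$. This cannot hold for both of the two
  smallest elements $m$ of $M$. Hence this case does not occur.

  Next, suppose that $v_0 = \infty$. If $\kappa = 0$, then the left-hand side
  of \eqref{eq:puiseux} has a pole, which is impossible. If $\kappa = 1$, then
  $T(1/z) = -T(z)$, so \eqref{eq:puiseux} still holds after replacing $v$ by
  $1/v$.

  It remains to show that $v = u$ when $v_0 = 0$. In this case,
  \eqref{eq:puiseux} says that $v^m$ has leading term $u^m$ for every
  $m \in M$ other than the largest. Thus $v = \omega u(1+\varepsilon)$, where
  $\omega^m = 1$ for these $m$, and $\varepsilon$ is zero or has positive
  order. By \eqref{eq:puiseux}, the series
  \begin{equation}
    \frac{T(v^m)}{T(u^m)} - 1
    = \frac{(1+\kappa)(v^m-u^m)}{(1-v^m)(1+\kappa u^m)} \label{eq:same}
  \end{equation}
  is the same for all $m \in M$. If $\varepsilon \neq 0$, its order would be
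  $m + \operatorname{ord}(\varepsilon)$ for each of the two smallest
  $m \in M$. Therefore $\varepsilon = 0$ and \eqref{eq:same} vanishes. We
  conclude that $v^m = u^m$ for all $m \in M$, including the largest. Since
  $\gcd(M) = 1$, this gives $v = u$.
\end{proof}

\begin{theorem}
  \label{thm:class}
  Let $n \geq 3$, let $\mathcal{F}$ be one of $\Mon_n$, $\Rec_n$, and let $M$
  be a finite set of positive integers. The resultants $r_m$, with $m \in M$,
  determine a generic element of $\mathcal{F}$ if and only if $|M| \geq n+1$
  and $\gcd(M) = 1$.
\end{theorem}

\begin{proof}
  The two conditions are sufficient by Theorem~\ref{thm:products}, combined
  with Lemmas~\ref{lem:ratios} and~\ref{lem:field}.

  Suppose that $\gcd(M) = k > 1$. Multiply one root $c$ of $f$ by a primitive
  $k$th root of unity and, for $\Rec_n$, divide the root $1/c$ by the same
  number. This changes a generic $f$ but preserves $r_m$ for all $m \in M$.

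  Now suppose that $|M| \leq n$. Enlarging $M$, we may assume that $|M| = n$,
  so that $M$ contains an element $\ell \geq 3$. It suffices to find a
  nonempty set of polynomials $f$, open in the Euclidean topology, each of
  which has the same $r_m$, $m \in M$, as some $\tilde f \neq f$. Index the
  roots as $(y_m)_{m \in M}$, and define rational functions $S_m$ recursively
  by
  \begin{equation*}
    r_m = \prod_{k \in M,\ k \mid m} S_k, \qquad m \in M.
  \end{equation*}

  For $\Mon_n$, choose a primitive $m$th root of unity $\zeta_m$ for each
  $m \in M$. Near the point $(\zeta_m)$, the function $r_m$ is the product of
  the factors $y_k - \zeta_k$, over $k \in M$ dividing $m$, and a holomorphic
  unit. By induction, $S_m$ is $y_m - \zeta_m$ times a unit. Hence $(S_m)$
  maps a neighbourhood of $(\zeta_m)$ biholomorphically onto a neighbourhood
  of $0$. The same holds after replacing $\zeta_\ell$ by
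  $\zeta_\ell^{-1} \neq \zeta_\ell$. So every $f$ close to
  $\prod_m (x-\zeta_m)$ has a partner $\tilde f$ close to a different
  polynomial.

  For $\Rec_n$, put $b_m = 2\cos(2\pi/m)$. Near the point $(b_m)$, the same
  argument shows that $S_m$ is $(y_m-b_m)^{e_m}$ times a unit, with $e_m$ as
  in \eqref{eq:ek}. Thus $S_m = t_m^{e_m}$ for suitable local coordinates
  $(t_m)$. Because the $b_m$ are distinct, these are also local coordinates on
  $\Rec_n$. Since $e_\ell = 2$, changing the sign of $t_\ell$ produces a
  partner for every nearby $f$ with $t_\ell \neq 0$.
\end{proof}

\begin{remark}
  For $M = \{1, \ldots, n\}$, the ambiguity can be counted exactly. Nonzero
  values of $r_1, \ldots, r_n$ carry the same information as the products
  $\prod_\zeta f(\zeta)$, taken over the primitive $m$th roots of unity, for
  $m \leq n$. Prescribing these products gives equations of degrees
  $\varphi(1), \ldots, \varphi(n)$ on $\mathcal{F}$, where $\varphi$ is
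  Euler's function. A solution at infinity would be a nonzero polynomial of
  degree less than $n$ with $n$ distinct roots. By B\'ezout's theorem, the
  first $n$ resultants of a generic $f$ are therefore attained by exactly
  $\varphi(1)\cdots\varphi(n)$ elements of $\mathcal{F}$. This number is $1$
  for $n \leq 2$, which explains the assumption $n \geq 3$ in
  Theorem~\ref{thm:class}.
\end{remark}

\section{Non-monic polynomials}\label{sec:nonmonic}

An unknown leading coefficient can be removed by passing to the quotients
$r_m/r_1^m$. This leads to a finite version of Hillar's description
\cite{hillar} of the polynomials with the same cyclic resultants as a generic
one.

\begin{theorem}
  \label{thm:nonmonic}
  Let $f$ be a generic polynomial of degree $d \geq 1$. Exactly $2^{d-1}$
  polynomials of degree $d$ have the same first $d+2$ cyclic resultants as
  $f$. Each of them has the same full sequence of cyclic resultants as $f$.
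\end{theorem}

\begin{proof}
  If $f(0)f(1) \neq 0$ and $y_i = c_i + 1/c_i$, then \eqref{eq:rm} gives
  \begin{equation}
    \left(\frac{r_m}{r_1^m}\right)^2 = \prod_{i=1}^d \eta_m(y_i), \qquad
    \eta_m(y) = \frac{D_m(y)-2}{(y-2)^m}. \label{eq:eta}
  \end{equation}
  We apply Theorem~\ref{thm:products} to $\eta_2, \ldots, \eta_{d+2}$.
  Condition (a) holds because $\eta_m$ vanishes at $2\cos(2\pi/m)$, where the
  earlier $\eta_k$ are finite and nonzero. Since
  \begin{equation*}
    \eta_2 = \frac{y+2}{y-2}, \qquad \eta_3 = \frac{(y+1)^2}{(y-2)^2}, \qquad
    \frac{\eta_3'/\eta_3}{\eta_2'/\eta_2} = \frac{3(y+2)}{2(y+1)},
  \end{equation*}
  condition (b) holds as well. Hence the symmetric functions of the $y_i$ are
  rational functions of $r_1, \ldots, r_{d+2}$.

  Let $f$ be generic, and let $\tilde f$ be a polynomial of degree $d$ with
  the same first $d+2$ resultants. Assume for the moment that
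  $\tilde f(0) \neq 0$. Then $\tilde f$ has the same $y_i$ as $f$, so its
  roots are obtained by inverting some number $k$ of the $c_i$. Its leading
  coefficient is fixed by $r_1$. Because
  \begin{equation*}
    r_m(1-cx) = (-1)^{m+1} r_m(x-c),
  \end{equation*}
  we see that $\tilde f$ arises from $f$ by replacing $k$ factors $x-c_i$ with
  $1-c_ix$, and that $r_m(\tilde f) = (-1)^{k(m+1)} r_m(f)$ for all $m$. The
  case $m = 2$ forces $k$ to be even. Conversely, the $2^{d-1}$ sets of roots
  of even size give distinct polynomials with the same sequence as $f$.

  In particular, the image of the map $f \mapsto (r_1, \ldots, r_{d+2})$ has
  dimension $d+1$. The polynomials with $\tilde f(0) = 0$ contribute a subset
  of dimension at most $d$, so none of them occurs for generic $f$.
\end{proof}

\begin{example}
  The Alexander polynomial $\Delta$ of a knot can be normalized to be
  reciprocal, of degree $2g$ say, with $\Delta(1) = 1$. Any such polynomial
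  can be written as
  \begin{equation*}
    \Delta = \prod_{i=1}^g \frac{x^2 - y_i x + 1}{2-y_i},
  \end{equation*}
  and then $r_m(\Delta) = \pm\prod_i \eta_m(y_i)$, with $\eta_m$ as in
  \eqref{eq:eta}. By Theorem~\ref{thm:products} and Remark~\ref{rk:powers},
  the coefficients of $\Delta$ are rational functions of
  $r_2^2, \ldots, r_{g+2}^2$. Thus, outside a hypersurface in the space of
  these polynomials, an Alexander polynomial of given degree $2g$ is
  determined by the orders of the first homology groups of the branched cyclic
  covers of degrees $2, \ldots, g+2$.
\end{example}

\section{Non-generic polynomials}\label{sec:special}

We finish by proving Theorem~\ref{thm:special:intro}. In the smallest case
there are examples with integer coefficients.

\begin{example}
  The polynomials
  \begin{equation*}
    x^6 + 2x^5 + 3x^4 + 3x^2 + 2x + 1 \qquad \text{and} \qquad
    x^6 + 3x^4 + 4x^3 + 3x^2 + 1
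  \end{equation*}
  both have $(r_1, r_2, r_3, r_4) = (12, 48, 108, 768)$. They equal
  $x^3 g(x+1/x)$ for $g = y^3+2y^2-4$ and $g = y^3+4$, respectively. These
  cubics are irreducible over $\Q$ and have non-real roots, so neither sextic
  vanishes at a root of unity.
\end{example}

In higher degrees we deform a product of quadratic factors whose roots are
roots of unity. The linearized problem is governed by the following matrix.

\begin{lemma}
  \label{lem:cot}
  Let $n \geq 3$. Every nontrivial real linear combination of the rows of the
  $(n-2) \times n$ matrix
  \begin{equation*}
    \big(\cot(\pi m/k)\big)_{1 \leq m \leq n-2,\ n-1 \leq k \leq 2n-2}
  \end{equation*}
  has at least two nonzero entries.
\end{lemma}

\begin{proof}
  Let $\lambda_1, \ldots, \lambda_{n-2}$ be real and not all zero, and put
  $s(j) = \sum_m \lambda_m m^{2j}$. For $|x| < \pi/(n-2)$, we have
  \begin{equation*}
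    h(x) = \sum_{m=1}^{n-2} \lambda_m\, mx\cot(mx)
    = s(0) - 2\sum_{j \geq 1} \zeta(2j)\, s(j) \left(\frac{x}{\pi}\right)^{2j},
  \end{equation*}
  where $\zeta$ is the Riemann zeta function. As a nonzero exponential sum
  with at most $n-2$ terms, $s$ has at most $n-3$ real zeros. Hence $h$ is not
  identically zero, and its coefficients change sign at most $n-2$ times. By
  Descartes' rule of signs for power series \cite[Part~V, Chapter~1]{ps}, $h$
  has at most $n-2$ zeros in the interval $0 < x < \pi/(n-2)$. This interval
  contains the $n$ points $\pi/k$, and the claim follows.
\end{proof}

\begin{theorem}
  \label{thm:special}
  Let $n \geq 3$. There are distinct real polynomials
  $f, \tilde f \in \Rec_n$, neither vanishing at a root of unity, such that
  $r_m(f) = r_m(\tilde f)$ for $m = 1, \ldots, 2n-2$.
\end{theorem}

\begin{proof}
  Let $I = \{n-1, \ldots, 2n-2\}$. For $\theta \in \R^I$, the polynomial
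  $f_\theta = \prod_{k \in I} (x^2 - 2\cos(2\theta_k)x + 1)$ satisfies
  \begin{equation*}
    r_m(f_\theta) = \prod_{k \in I} 4\sin^2(m\theta_k).
  \end{equation*}
  For $t \in \R^I$ near $0$ and $w \in \R^I$ near
  $\mathbf{1} = (1, \ldots, 1)$, put
  \begin{equation*}
    \theta_k = \frac{\pi}{k} + t_k, \qquad
    \tilde\theta_k = \frac{\pi}{k} - w_k t_k, \qquad
    \rho_m(t,w) = \prod_{k \in I}
    \frac{\sin^2(m\tilde\theta_k)}{\sin^2(m\theta_k)}.
  \end{equation*}
  The $k$th factor of $\rho_m$ extends analytically across $t_k = 0$. Its
  value there is $w_k^2$ if $k \mid m$, and $1$ otherwise. We wish to solve
  $\rho_m = 1$ for all $m \leq 2n-2$.

  For $m \in I$, the value $\rho_m(0,w)$ is the product of the $w_k^2$ over
  those $k \in I$ which divide $m$. The Jacobian matrix of these $n$ functions
  with respect to $w$ is triangular and invertible at $w = \mathbf{1}$. By the
  implicit function theorem, the equations $\rho_m = 1$ with $m \in I$ have an
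  analytic solution $w = w(t)$ with $w(0) = \mathbf{1}$.

  For $m \leq n-2$, no element of $I$ divides $m$, and
  \begin{equation*}
    \log \rho_m(t, w(t)) = -4m \sum_{k \in I} \cot(\pi m/k)\, t_k + O(|t|^2).
  \end{equation*}
  By Lemma~\ref{lem:cot}, these $n-2$ linear forms are independent, and no
  coordinate $t_k$ lies in their span. The remaining equations therefore
  define a smooth surface $\Sigma$ through $t = 0$, on which every $\theta_k$
  and every $\tilde\theta_k$ has nonzero differential at $0$. Near $0$, the
  points of $\Sigma$ at which one of these angles lies in $\pi\Q$ form a
  countable union of curves. Choose $t \in \Sigma$ close to $0$ and outside
  this union.

  Then $f = f_\theta$ and $\tilde f = f_{\tilde\theta}$ vanish at no root of
  unity and have the same first $2n-2$ cyclic resultants. Finally, let
  $k = 2n-2$. Each of the two polynomials has exactly one root near
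  $e^{2\pi i/k}$, namely $e^{2i\theta_k}$ and $e^{2i\tilde\theta_k}$. These
  roots differ because $t_k \neq 0$, and so $f \neq \tilde f$.
\end{proof}

\end{document}
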